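\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}

\title{Bounds Linking Angular Disorder, the 100 meV Peak and Second Harmonic Generation in Poled Silica}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The narrowing of the 100 meV vibrational peak of silica upon poling has been read as a reduced spread of the inter-tetrahedral angles. We replace this qualitative rule by two-sided bounds, derived within the central-force model for any ring topology and without an expansion in the disorder. For independent, symmetrically distributed angle cosines with the spread found in silica, the high-frequency flank of the peak fixes that spread to about $\pm 22\%$. We find how much narrowing suffices to prove ordering, and show that a moderate narrowing can instead come from a loss of order. In an additive model of the optical response, the polar part of the network susceptibility is bounded by the same spread and vanishes with it. Making the angles more alike therefore lowers the largest polar nonlinearity that the network can carry.
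\end{abstract}
\maketitle

Glass is isotropic and should not double the frequency of light, yet silica fibers do so after prolonged illumination \cite{Ost86}, and silica plates do so after being heated under a high voltage \cite{Mye91}. The usual explanation is a frozen dc field acting through the third-order susceptibility \cite{Dia91,Kaz94}. A structural contribution to $\chi^{(2)}$ has nevertheless been proposed repeatedly, either from reoriented polar units \cite{LeC98} or, most recently, from a rearrangement of the rings of tetrahedra \cite{Jon26}.

Direct evidence that thermal poling alters the network came from the inelastic neutron scattering study of Cabrillo {\it et al.} \cite{Cab98a}. They observed a narrowing of the 100 meV peak of the vibrational density of states and, guided by Bethe lattice calculations \cite{Gal91}, ascribed it to a smaller spread of the Si--O--Si angles. A subsequent diffraction study found anisotropic Si--Si correlations \cite{Cab98b}. Both papers leave open whether such ordering can account for the nonlinearity.

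The effect of angular disorder on the spectrum has been computed for Bethe lattices \cite{Lau77,Gal91} and for first-principles models \cite{Gia09}, and angles have been extracted from NMR \cite{Mau00} and Raman \cite{Heh10} spectra. Shcheblanov and Lema\^{\i}tre have recently resolved the spectrum of such models into orthogonal families of motions \cite{Shc26}. These works treat particular structures or rely on calibrated conversions. Exact results for arbitrary networks are known when all angles are equal \cite{Sen77,Tho80}, but the peak then has no width. We know of no inequality relating the width to the spread of angles on a general network.

Our purpose is to supply such inequalities and to apply them to the question of the nonlinearity. The work is analytical and contains no new data. We use the central-force model of Sen and Thorpe \cite{Sen77}, on which the assignment of the peak in Ref.~\cite{Cab98a} rests.

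Consider $N$ regular tetrahedra joined through $2N$ oxygen bridges, with periodic boundaries and with no two tetrahedra sharing more than one corner. The rings are otherwise arbitrary. Let $i,j$ label silicons and $e,f$ bridges, and let ${\bf n}_{ie}$ be the unit vector from silicon $i$ to oxygen $e$. Within a tetrahedron ${\bf n}_{ie}\cdot{\bf n}_{if}=-1/3$, and across a bridge ${\bf n}_{ie}\cdot{\bf n}_{je}=\cos\theta_e\equiv x_e$. Each bond is a spring of constant $\alpha$, and $m$ and $M$ are the oxygen and silicon masses. For atomic displacements ${\bf u}$, the $4N$ extensions $r_{ie}={\bf n}_{ie}\cdot({\bf u}_e-{\bf u}_i)$ obey $\ddot r=-Hr$, with
\begin{equation}
H=a(1+C)+b(1-Q),\quad a=\frac{\alpha}{m},\quad b=\frac{4\alpha}{3M}.
\label{H}
\end{equation}
Here $C$ exchanges the two bonds of each bridge and multiplies them by $x_e$. The projector $Q$ replaces each extension by the mean over its tetrahedron. The nonzero eigenvalues of $H$ are the nonzero squared frequencies of the network.

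In the basis $|e\pm\rangle=(|ie\rangle\pm|je\rangle)/\sqrt2$ of symmetric and antisymmetric stretches, $H+bQ$ is diagonal, with entries $\Omega_e^\pm=a(1\pm x_e)+b$. We assume throughout that $x_e\le -b/2a$. This means that all angles exceed the Sen--Thorpe angle of about $112^\circ$, as they do in realistic models \cite{Shc26}. Since $0\le Q\le1$, the diagonal blocks $H^\pm$ of $H$ then satisfy
\begin{equation}
H^+\le\max_e\Omega_e^+\le a+b/2\le H^- .
\label{gap}
\end{equation}
By the min-max principle, the lowest $2N$ eigenvalues $\lambda_k$ of $H$ are separated from the rest by the value $a+b/2$. They form the band that ends in the 100 meV peak, and the rest form the doublet at 135--150 meV.

We keep the network fixed and let the $x_e$ be random, each with the same distribution, of mean $\bar x$ and standard deviation $\sigma$. Angular brackets denote the average. Define
\begin{equation}
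\omega_3^2=a(1+\bar x)+b,\qquad \epsilon_e=a(x_e-\bar x),
\end{equation}
and put $\delta_k=\lambda_k-\omega_3^2$ for $k\le2N$. Let $B$ be the $N\times2N$ matrix with $B_{ie}=1$ when bridge $e$ belongs to tetrahedron $i$, and $B_{ie}=0$ otherwise. With $G=B^TB$ and $\epsilon={\rm diag}(\epsilon_e)$,
\begin{equation}
H^+-\omega_3^2=\epsilon-bG/8 .
\end{equation}

The symmetric stretches annihilated by $B$ form a space $K$ of dimension at least $N$, on which $Q$ vanishes. When all angles are equal they are the modes of the sharp peak at $\omega_3$, and no $\delta_k$ is positive. The modes with $\delta_k>0$, which make up the high-frequency flank of the peak, are thus due entirely to angular disorder. Let $\Pi$ project on $K$, and let $\kappa_l$ be the eigenvalues of $\Pi\epsilon\Pi$ on $K$.

Projecting disorder onto a flat band is a standard approximation for weak disorder \cite{Cha10}. Here it gives a bound at any strength. For every set of angles and every nondecreasing function $\varphi\ge0$,
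\begin{equation}
\sum_l\varphi(\kappa_l)\le\sum_k\varphi(\delta_k)
\le\tr\varphi\Big(\epsilon-\frac{bG}{8}\Big)\le\sum_e\varphi(\epsilon_e).
\label{chain}
\end{equation}
The middle inequality is Cauchy interlacing \cite{Bha97}: the $k$th lowest eigenvalue of $H$ does not exceed that of its block $H^+$. The last one follows from $G\ge0$.

For the first, suppose that $n\ge1$ of the $\kappa_l$ exceed some number $t$. Take the space spanned by their eigenvectors and by all $2N$ antisymmetric stretches. Because $Q$ vanishes on $K$, $H$ has no matrix element between these two parts. On the first part $H>\omega_3^2+t$ by construction. The same holds on the second by Eq.~(\ref{gap}), since $\omega_3^2+t<\omega_3^2+\max\kappa_l\le\max\Omega_e^+$. Hence at least $2N+n$ of the $4N$ eigenvalues of $H$ exceed $\omega_3^2+t$, and at least $n$ of these are among the lowest $2N$. As $t$ is arbitrary, the inequality follows.

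With $t_+=\max(t,0)$, we measure the width of the flank and the spread of the angles by
\begin{equation}
w^2=\frac2N\Big\langle\sum_k(\delta_k)_+^2\Big\rangle,\qquad
s^2=2\big\langle(\epsilon_e)_+^2\big\rangle .
\end{equation}
For a line of $N$ modes symmetric about $\omega_3^2$, $w$ is the standard deviation of $\omega^2$. For a symmetric distribution of $x_e$, $s=a\sigma$. The following three statements hold for any network and any strength of disorder.

(i) {\it If the angles are independent, with any distribution, then for every convex $\varphi$ that vanishes on $t\le0$,}
\begin{equation}
\langle\varphi(\epsilon_e/2)\rangle\le\frac1N\Big\langle\sum_k\varphi(\delta_k)\Big\rangle\le2\langle\varphi(\epsilon_e)\rangle .
\label{one}
\end{equation}
{\it In particular, $s/2\le w\le\sqrt2\,s$.}

(ii) {\it If the angles are correlated in any way, but the configurations $\epsilon$ and $-\epsilon$ are equally probable, then}
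\begin{equation}
\Big(\frac4{15}-\frac{32\,n_3}{125}-\frac{8\,n_4}{225}\Big)s^2\le w^2\le2s^2 ,
\label{two}
\end{equation}
{\it where $n_3$ and $n_4$ are the numbers, per silicon, of closed circuits of three and four tetrahedra.} For $n_3\le0.03$ and $n_4\le0.25$ this again gives $w\ge s/2$.

(iii) {\it If the angles are independent and $\epsilon_e$ is symmetrically distributed, with $\mu=\langle\epsilon_e^4\rangle/s^4$, then}
\begin{equation}
\frac1{\sqrt2}\le\frac ws\le\sqrt{\frac67}+\frac{16}{49}\sqrt{4\mu+6}\;\frac sb .
\label{three}
\end{equation}

The upper bounds in (i) and (ii) are immediate from Eq.~(\ref{chain}). For the lower bound in (i), consider the unit vectors $|v_e\rangle=\Pi|e\rangle/\sqrt{\Pi_{ee}}$, omitting any bridge with $\Pi_{ee}=0$. They satisfy $\sum_e\Pi_{ee}|v_e\rangle\langle v_e|=\Pi$. Jensen's inequality for the spectral measure of each $v_e$ gives
\begin{equation}
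\sum_l\varphi(\kappa_l)\ge\sum_e\Pi_{ee}\,\varphi\Big(\Pi_{ee}\epsilon_e+\sum_{f\ne e}\frac{\Pi_{ef}^2}{\Pi_{ee}}\epsilon_f\Big).
\end{equation}
Average the $e$th term first over the $\epsilon_f$ with $f\ne e$. They have zero mean, so by convexity dropping them can only lower the result. What remains is $\sum_eh(\Pi_{ee})$, with $h(p)=p\langle\varphi(p\epsilon_e)\rangle$. For $p\ge0$ the function $h$ is convex and nondecreasing, being a product of two nonnegative functions with these properties. The mean of $\Pi_{ee}$ over the bridges is $\dim K/2N\ge1/2$. The sum is therefore at least $2Nh(1/2)=N\langle\varphi(\epsilon_e/2)\rangle$, which proves (i).

In (ii) and (iii), reversing $\epsilon$ reverses every $\kappa_l$, so that Eq.~(\ref{chain}) yields
\begin{equation}
Nw^2\ge\langle\tr\Pi\epsilon\Pi\epsilon\rangle .
\label{sym}
\end{equation}
For independent angles the right side is $s^2\sum_e\Pi_{ee}^2\ge Ns^2/2$. This is the lower bound in (iii).

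For correlated angles, put $W=1-\Pi$ and $\|X\|^2=\tr X^2$. Then
\begin{equation}
\tr\Pi\epsilon\Pi\epsilon=\sum_e(1-2W_{ee})\epsilon_e^2+\|W\epsilon W\|^2 .
\end{equation}
The first term has average $2s^2(N-\tr W)\ge0$. For any symmetric $N\times N$ matrix $Y$, the matrix $X=B^TYB$ obeys $X=WXW$. Expanding $\|W\epsilon W-X\|^2\ge0$ gives
\begin{equation}
\|W\epsilon W\|^2\ge2\tr\epsilon X-\tr LYLY ,
\label{var}
\end{equation}
where $L=BB^T=4+A$ and $A$ is the adjacency matrix of the tetrahedra.

We choose $Y=F/15+D/75$. The matrix $F$ is $A$ with each unit entry replaced by the corresponding $\epsilon_e$, and $D$ is diagonal with entries $d_i=\sum_eB_{ie}\epsilon_e$. Write $S=\sum_e\epsilon_e^2$ and $U=\sum_id_i^2$. Counting closed walks of up to four steps gives
\begin{align}
\tr\epsilon X&=2S/15+U/75,\nonumber\\
\tr LFLF&=30S+2U+8T_1+T_2,\nonumber\\
\tr LFLD&=8U+T_3,\nonumber\\
\tr LDLD&=16U+\textstyle\sum_{ij}A_{ij}d_id_j\le20U .
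\end{align}
In the second line we used $\tr F^2=2S$ and $\tr AFAF=2U-2S+T_2$, where $2U-2S$ comes from the walks that retrace their steps. The remainder $T_2$ contains eight products $\epsilon_e\epsilon_f$ for each circuit of four. For each circuit of three, $T_1=\tr AF^2$ contains six products $\epsilon_e\epsilon_f$, and $T_3=\tr AFAD$ contains six products $d_i\epsilon_e$.

On inserting these traces in Eq.~(\ref{var}), the terms in $U$ cancel and
\begin{equation}
\|W\epsilon W\|^2\ge\frac{2S}{15}-\frac{8T_1+T_2}{225}-\frac{2T_3}{1125}.
\end{equation}
Now $\langle S\rangle=2Ns^2$. Since $\langle\epsilon_e\epsilon_f\rangle\le s^2$, the averages of $T_1$, $T_2$ and $T_3$ are at most $6n_3$, $8n_4$ and $24n_3$ times $Ns^2$, respectively. Together with Eq.~(\ref{sym}), this proves (ii).

It remains to prove the upper bound in (iii). Expanding the matrix inequality $(1-8\epsilon/7b)\,G\,(1-8\epsilon/7b)\ge0$ gives $\epsilon-bG/8\le R_1+R_2$, with
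\begin{equation}
R_1=\epsilon-\frac{\epsilon G+G\epsilon}{7},\qquad R_2=\frac{8}{49b}\,\epsilon G\epsilon .
\end{equation}
Each row of $G$ has a 2 on the diagonal and six unit entries elsewhere. Therefore
\begin{align}
\langle\|R_1\|^2\rangle&=2Ns^2\Big(\frac9{49}+\frac{12}{49}\Big)=\frac67Ns^2,\nonumber\\
\langle\|\epsilon G\epsilon\|^2\rangle&=2N(4\mu+6)s^4 .
\end{align}
As $R_1$ is odd in $\epsilon$, its positive part $(R_1)_+$ carries half of the first average. The norm of the positive part of a matrix is its distance from the negative semidefinite matrices, so $\|(R_1+R_2)_+\|\le\|(R_1)_+\|+\|R_2\|$. Equation~(\ref{chain}) and the triangle inequality for root-mean-square averages now give Eq.~(\ref{three}).

The constant $1/\sqrt2$ cannot be improved. If all the $\epsilon_e$ are scaled towards zero on a fixed network, degenerate perturbation theory shows that the positive eigenvalues of $\epsilon-bG/8$ approach the positive $\kappa_l$. Equation~(\ref{sym}) then becomes an equality to leading order. On the net of cristobalite all bridges are equivalent and $\dim K\le N+1$. Hence $\Pi_{ee}\to1/2$ for large $N$, and $w/s\to1/\sqrt2$.

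To apply these bounds, note that NMR gives a mean angle of $151^\circ$ with a standard deviation of $11^\circ$ \cite{Mau00}. This corresponds to $\bar x\approx-0.86$ and $\sigma\approx0.1$. For $\sigma\le0.1$ and $\mu\le3$, Eq.~(\ref{three}) with $a/b=1.32$ reads
\begin{equation}
0.707\le w/s\le1.11 ,
\end{equation}
whatever the rings. If both glasses satisfy (iii) and the native one has these parameters, then $w_{\rm poled}<0.63\,w_{\rm native}$ proves that $s$ has decreased. The real distribution of $\cos\theta$ is expected to be skewed, since it is cut off at $-1$. Under (i), which allows for this, a ratio below $0.35$ suffices. The same ratio suffices under (ii) when small rings are as rare as stated there.

Some threshold is indeed necessary. Cut a three-dimensional network into compact domains of $\nu$ tetrahedra. Give all bridges inside a domain one common angle, drawn from a distribution symmetric in $\epsilon_e$. A domain has $2\nu-O(\nu^{2/3})$ internal bridges subject to $\nu$ constraints, so it supports at least $\nu-O(\nu^{2/3})$ independent vectors of $K$. Each is an eigenvector of $\Pi\epsilon\Pi$ whose eigenvalue is the $\epsilon_e$ of that domain. Equation~(\ref{chain}) then gives $w^2\ge s^2[1-O(\nu^{-1/3})]$.

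Now draw the angles independently from the same distribution. For $\mu\le3$ and $s/b\le0.05$, Eq.~(\ref{three}) gives $w<0.996\,s$, so the flank is narrower than with large domains. On the cristobalite net at weak disorder it is narrower by a factor $1/\sqrt2$. The histogram of angles has not changed, and the only thing lost is their spatial order. A narrower peak therefore does not by itself establish ordering. As in Bethe lattice studies, this example treats the angles as free parameters, and we do not address their embedding in space.

The ambiguity disappears if the doublet is measured as well. Let $m_p=N^{-1}\tr(aC-bQ)^p$ be the moments of the whole spectrum of $H$ about $a+b$, and let $X_p=\sum_ex_e^p/2N$. Odd powers of $C$ connect only different tetrahedra, so $\tr CQ=\tr C^3Q=0$. The remaining traces are $\tr Q=N$, $\tr C^2=4NX_2$, $\tr C^4=4NX_4$, $\tr C^2Q=NX_2$ and $\tr CQCQ=NX_2/4$. It follows that
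\begin{align}
m_2&=b^2+4a^2X_2,\nonumber\\
m_4&=b^4+\tfrac92a^2b^2X_2+4a^4X_4 .
\label{sum}
\end{align}
The constant $\alpha$ is fixed by $\tr H=N(4a+3b)$. Three moments of the spectrum thus determine the variance $X_4-X_2^2$ of $\cos^2\theta$ exactly, for every network and every arrangement of the angles.

We turn now to the nonlinearity. Suppose that the network contribution $\chi^{\rm n}$ is a sum, per unit volume, of two kinds of hyperpolarizability. Each tetrahedron contributes a tensor with its $T_d$ symmetry. Each bridge contributes a tensor with the $C_{2v}$ symmetry of the Si--O--Si triad, which depends otherwise only on $\theta_e$. This covers the bond-additive models with angle-dependent parameters. The orientations of the units are arbitrary and may be correlated with the angles.

Let ${\bf v}$ be the polar part of $\chi^{\rm n}$, that is, the vector obtained by contracting its last two indices. The tetrahedra add nothing to it, since $T_d$ leaves no vector invariant \cite{Zys93}. A bridge adds a vector $g(x_e){\bf p}_e$ along its bisector ${\bf p}_e={\bf n}_{ie}+{\bf n}_{je}$, for some function $g$. We let $\Lambda$ be a bound on $|dg/dx|$.

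Although each bridge is polar, the bridges cannot be aligned as free dipoles can. Regrouping their bonds by tetrahedra gives $\sum_e{\bf p}_e=0$, because the four bond vectors of a regular tetrahedron sum to zero. With $\rho$ the number density of oxygens, we may therefore write
\begin{equation}
{\bf v}=\frac{\rho}{2N}\sum_e[g(x_e)-g(\bar x)]\,{\bf p}_e .
\label{cov}
\end{equation}
Since $|{\bf p}_e|^2=2(1+x_e)$, the Cauchy--Schwarz inequality gives
\begin{equation}
\langle|{\bf v}|\rangle\le\rho\Lambda\sigma\sqrt{2(1+\bar x)} .
\label{vb}
\end{equation}

A poled plate has axial symmetry, so that the averaged components obey $\chi^{\rm n}_{33}+2\chi^{\rm n}_{31}=\langle v_z\rangle$. A network with equal angles thus has $\chi^{\rm n}_{33}=-2\chi^{\rm n}_{31}$, however it is oriented. A frozen field acting on an isotropic $\chi^{(3)}$, far from resonance, gives the ratio $+3$ instead. The field consequently drops out of the combination $\chi_{33}-3\chi_{31}$ of the total susceptibility. Solving for the network part gives $5\chi^{\rm n}_{33}=2(\chi_{33}-3\chi_{31})+3\langle v_z\rangle$, and hence
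\begin{equation}
|\chi^{\rm n}_{33}|\le\frac25|\chi_{33}-3\chi_{31}|+\frac35\rho\Lambda\sigma\sqrt{2(1+\bar x)} .
\label{ceil}
\end{equation}

A ratio consistent with 3 has been reported for thermally poled silica \cite{Kaz94}. At that ratio the first term vanishes, and the whole network contribution is limited by $\sigma$. Under (iii), or under (ii) with few small rings, $\sigma\le2w/a$, so the width of the flank itself sets the limit.

With the NMR values above, the second term is about $0.03\,\rho\Lambda$. A susceptibility of 1 pm/V, the order found in poled silica \cite{Mye91}, would then require $\rho\Lambda\gtrsim30$ pm/V, even if narrow and wide bridges pointed in opposite directions in the most favorable way. We have not computed $\Lambda$, so a contribution from such a correlation is bounded but not excluded.

These statements are exact only within the two models. The first omits non-central and Coulomb forces and any dependence of $\alpha$ on the angle. The second omits distorted tetrahedra, broken bonds and any dependence on dihedral angles. The quantity that is bounded is the spread of $\cos\theta$, which also decreases if the angles open towards $180^\circ$, as Ref.~\cite{Cab98b} suggests they do. Finally, $w$ refers to the true density of states of the poled layer, and its origin $\omega_3$ requires the mean angle. We have not extracted it from the neutron-weighted data of Ref.~\cite{Cab98a}, where only about 5\% of the sample was poled. We therefore do not decide whether the spread decreased in those samples.

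In summary, the high-frequency flank of the 100 meV peak measures the spread of the inter-tetrahedral angles to within explicit constants, on any network and beyond weak disorder. Two conclusions follow for poled silica. First, a narrowing proves a reduced spread once it passes a definite threshold, whereas a moderate one may reflect a loss of spatial order; the sum rules (\ref{sum}) tell the two apart. Second, in a network of regular tetrahedra with an additive response, a reduced spread is not a source of polar nonlinearity. That nonlinearity requires unequal angles correlated with the orientation of the bridges, and it disappears as the angles become equal.

\section*{Acknowledgments}
The formulation in terms of bond extensions is that of Refs.~\cite{Sen77,Tho80}. Bounding a spectrum independently of topology by splitting the operator into site and bond terms goes back to Weaire and Thorpe \cite{Wea71}. The space $K$ is the flat band of Ref.~\cite{Sen77}, and it has a counterpart among the subspaces of Ref.~\cite{Shc26}. The use of Jensen's inequality under a trace is due to Peierls and Berezin.

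\end{document}
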